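\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\oX}{\overline X}
\newcommand{\uX}{\underline X}
\newcommand{\eps}{\varepsilon}

\title{Universality of the Parisian ruin formula for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a spectrally negative L\'evy process $X$, the probability of Parisian ruin with delay $r$ is an average of classical ruin probabilities over the size-biased law of $X_r^+$. We show that this formula governs every L\'evy process with finite positive mean. It is always a lower bound, and it is an upper bound up to a factor that depends neither on the initial capital nor on the delay. If the losses have no exponential moment, its relative error tends to zero as $r\to\infty$, uniformly in the initial capital and without any regularity of the tails. For light-tailed losses we find the exact asymptotics in $r$ as well. As a by-product we obtain the asymptotic probability of classical ruin after time $t$ for arbitrary heavy-tailed losses.

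\medskip\noindent\emph{Keywords:} heavy tails; Kendall's identity; L\'evy process; Parisian ruin; ruin probability; two-sided jumps.
\end{abstract}

\section{Introduction}

Let $X=\{X_t,t\ge0\}$ be a real L\'evy process with L\'evy measure $\Pi$, in a filtration satisfying the usual conditions. Jumps of both signs are allowed. We write $\P_x$ and $\E_x$ when the process starts from $x$, and drop the index when $x=0$. Put $\oX_t=\sup_{s\le t}X_s$, $\uX_t=\inf_{s\le t}X_s$ and $z^\pm=\max(\pm z,0)$. Our standing assumption is
\begin{equation}\label{standing}
0<\mu:=\E[X_1]<\infty,\qquad X\text{ is not a subordinator}.
\end{equation}
For a delay $r>0$, the Parisian ruin time is
\[
\kappa_r=\inf\{t>r:t-g_t>r\},\qquad g_t=\sup\{0\le s\le t:X_s\ge0\},
\]
with $\inf\varnothing=\infty$ and $\sup\varnothing=0$. Thus a company with surplus $X$ is ruined when one uninterrupted period of deficit lasts longer than $r$. The Parisian and the classical ruin probabilities are
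\[
\Psi_r(x)=\P_x(\kappa_r<\infty),\qquad \Psi(x)=\P_x(\uX_\infty<0),\qquad x\in\R .
\]

Stopping times of this kind come from the work of Chesney \emph{et al.}~\cite{CJY} on options. They were brought into risk theory by Dassios and Wu~\cite{DW}. Czarna and Palmowski~\cite{CP} treated spectrally negative processes, including the asymptotics as $x\to\infty$ for fixed $r$ under Cram\'er and convolution equivalence conditions. Loeffen, Czarna and Palmowski~\cite{LCP} then proved that \emph{if $X$ has no positive jumps, then $\Psi_r(x)=L_r(x)$ for all $x\in\R$ and $r>0$}, where
\begin{equation}\label{formula}
L_r(x):=\frac{\E[X_r^+\,\Psi(x+X_r)]}{\E[X_r^+]} .
\end{equation}
(They write this with the scale function, which equals $(1-\Psi)/\mu$.) Their formula has since been extended to discounted penalties, refracted processes, random delays and other excursion functionals; see \cite{LPS,LCR,NB,LZ,LP}. These papers all rely on the absence of positive jumps, which makes each period of deficit end exactly at zero.

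With positive jumps, a period of deficit ends at a random level that depends on its length, and the renewal argument breaks down. There are results for special jump-diffusions \cite{AKZ} and for spectrally positive processes \cite{YSL}, and there are numerical schemes \cite{ZL}. When the surplus is inspected at Poisson times instead, Albrecher and Ivanovs~\cite{AI} expressed the ruin probability of any L\'evy process as an average of translates of $\Psi$. That argument uses the lack of memory of the exponential law and does not apply to a fixed delay.

The right-hand side of \eqref{formula} makes sense under \eqref{standing} alone. Our first result says that it gives the size of the Parisian ruin probability for every such process, over the whole range of both parameters.

\begin{theorem}\label{T1}
There is a constant $C<\infty$, depending only on the law of $X$, such that
\begin{equation}\label{bounds}
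L_r(x)\le\Psi_r(x)\le C\,L_r(x)\qquad\text{for all }x\in\R,\ r>0 .
\end{equation}
For any given $r>0$, the functions $\Psi_r$ and $L_r$ coincide on $\R$ if and only if $X$ has no positive jumps.
\end{theorem}

Let $\psi(\theta)=\log\E[\e^{\theta X_1}]\in(-\infty,\infty]$. We call the losses \emph{heavy-tailed} if $\psi(-\theta)=\infty$ for all $\theta>0$, and \emph{light-tailed} otherwise. Our second result determines exactly when the formula becomes exact for long delays.

\begin{theorem}\label{T2}
\textup{(i)} If the losses are heavy-tailed, then
\begin{equation}\label{uniform}
\lim_{r\to\infty}\ \sup_{x\in\R}\ \left|\frac{\Psi_r(x)}{L_r(x)}-1\right|=0 ,
\end{equation}
and for each fixed $x\in\R$ we have $\Psi_r(x)\sim\E[X_r^-]/\E[X_r^+]$ as $r\to\infty$.

\textup{(ii)} If the losses are light-tailed, then \eqref{uniform} holds only when $X$ has no positive jumps.
\end{theorem}

Part (i) needs no regular variation, subexponentiality or long-tailedness. The L\'evy measure may be lattice or may consist of very sparse atoms, and the gains may have a heavier tail than the losses.

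For light-tailed losses the positive jumps leave a trace in the limit, which can be computed. In this case $\psi$ attains its minimum at a unique point $-\gamma<0$, possibly an endpoint of its domain, and $\lambda:=-\psi(-\gamma)>0$.

\begin{theorem}\label{T3}
Suppose that the losses are light-tailed and that $X_1$ is not concentrated on a set of the form $a+h\mathbb Z$. There is a random variable $R\ge0$, taken independent of $X$, with
\begin{equation}\label{R}
\E[\e^{-\beta R}]=\frac{\gamma}{\gamma+\beta}\exp\left(\int_0^\infty\frac{\e^{\lambda t}}{t}\,\E\bigl[1-\e^{-\beta X_t^-}\bigr]\dd t\right),\qquad\beta>0 .
\end{equation}
The measure $\mu\int_0^\infty\P(R-X_t\in\dd x)\,\dd t$ has a finite, strictly positive, nonincreasing density $H$ on $(0,\infty)$. At every continuity point $x>0$ of $H$,
\[
\Psi_r(x)\sim H(x)\,\frac{\E[X_r^-]}{\E[X_r^+]},\qquad r\to\infty .
\]
\end{theorem}

Theorems \ref{T2} and \ref{T3} together give the exact tail of the longest period of deficit for every non-lattice process satisfying \eqref{standing}. No uniformity in $x$ is claimed in Theorem~\ref{T3}.

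Theorem \ref{T2} also has a consequence for the classical ruin time $\tau_0^-=\inf\{t>0:X_t<0\}$. Asymptotics for passage times of heavy-tailed processes with drift are usually derived under regular variation or subexponentiality hypotheses; see for instance \cite{BD,DS}. For late ruin no such hypothesis is needed.

\begin{corollary}\label{C4}
If the losses are heavy-tailed, then at every continuity point $x>0$ of $\Psi$,
\[
\P_x(t<\tau_0^-<\infty)\sim(1-\Psi(x))\,\frac{\E[X_t^-]}{\E[X_t^+]},\qquad t\to\infty .
\]
\end{corollary}

The proofs do not compute the law of the overshoot. Kendall's identity, the main tool of \cite{LCP}, survives positive jumps if one records the position at first passage in place of the level that is passed. Together with a cyclic symmetry, this makes $1-L_r$ a supersolution of the Parisian survival problem, which gives the lower bound. A count of the long periods of deficit gives an upper bound in which the capital is shifted by a constant. For heavy tails we remove the shift with a moment inequality for the number of claims.

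Section \ref{prelim} collects the identities and estimates that we need. The four results are proved in Sections \ref{P1}--\ref{P4}, and Section \ref{ex} contains examples.

\section{Preliminaries}\label{prelim}

Let $\tau_a^+=\inf\{t>0:X_t>a\}$ and $\tau_a^-=\inf\{t>0:X_t<a\}$. We use the notation
\[
\phi=1-\Psi,\qquad m(r)=\frac{\E[X_r^-]}{r},\qquad U(\dd z)=\int_0^\infty\P(X_t\in\dd z)\,\dd t,\qquad Uf(y)=\int f(y-z)\,U(\dd z).
\]
Let $Z_r$ have the law $z^+\P(X_r\in\dd z)/\E[X_r^+]$, so that $L_r(x)=\E[\Psi(x+Z_r)]$. The letter $C$ denotes constants that may change from line to line.

Since $X$ is transient, $\sup_zU([z,z+1])<\infty$. Exchangeability of the increments gives $\E[X_s\mid X_t]=sX_t/t$ for $s\le t$. Hence $m$ is nonincreasing. It is strictly positive, it tends to zero, and $\E[X_r^+]/r=\mu+m(r)$. The function $\phi$ is nondecreasing and right-continuous. By the strong Markov property,
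\begin{equation}\label{super}
\Psi(x+z)\ge\Psi(x)\Psi(z),\qquad x\in\R,\ z\ge0 .
\end{equation}
Together with \eqref{standing}, this shows that $0<\Psi(z)<1$ for all $z>0$.

We recall the following facts, valid for every L\'evy process (\cite{Bertoin}, Chapter VI; \cite{Sato}, Section 45). By duality, $(\oX_t-X_t,X_t)$ has the law of $(-\uX_t,X_t)$. If $\mathbf e_q$ is an independent exponential time of rate $q$, then $X_{\mathbf e_q}$ has the law of the sum of independent copies of $\oX_{\mathbf e_q}$ and $\uX_{\mathbf e_q}$. Moreover,
\begin{equation}\label{spitzer}
\E\bigl[\e^{-\beta\oX_{\mathbf e_q}}\bigr]=\exp\left(-\int_0^\infty\frac{\e^{-qt}}{t}\,\E\bigl[1-\e^{-\beta X_t^+}\bigr]\dd t\right),\qquad\beta>0 .
\end{equation}

A \emph{period of deficit} is a connected component of $\{t\ge0:X_t<0\}$. At its right endpoint $X\ge0$. Let $N_r$ be the number of periods longer than $r$, and let $N_r^B$ be the number of those at whose right endpoint $X\le B$. Then $\{\kappa_r<\infty\}=\{N_r\ge1\}$. The strong Markov property at these endpoints gives $\P_x(N_r\ge k+1)\le\P_x(N_r\ge k)\Psi_r(0)$. Also $\Psi_r(0)\to0$ as $r\to\infty$, since $X_t\to\infty$. Therefore
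\begin{equation}\label{firstmoment}
\E_x[N_r]\sim\Psi_r(x)\quad\text{as }r\to\infty,\text{ uniformly in }x\in\R .
\end{equation}

The first identity below is the two-sided form of Kendall's identity. It is a consequence of the Pecherskii--Rogozin identity; see \cite{AC} for related formulas. The second is a cyclic lemma of the type found in Dwass~\cite{Dwass}. We include the short proofs.

\begin{lemma}\label{identities}
Let $f,F,G$ be nonnegative Borel functions.

\textup{(i)} For every L\'evy process,
\begin{equation}\label{kendall}
\int_0^\infty\E\bigl[G(\tau_y^+,X_{\tau_y^+});\tau_y^+<\infty\bigr]\dd y
=\E\int_{(0,\infty)}G(s,X_s)\,\dd\oX_s
=\int_0^\infty\E\bigl[X_s^+G(s,X_s)\bigr]\frac{\dd s}{s}.
\end{equation}

\textup{(ii)} For every random walk $(S_n)$ started from zero,
\begin{equation}\label{cyclic}
\frac1n\,\E[S_n^+F(S_n)]=\E\Bigl[\Bigl(\min_{1\le j\le n}S_j\Bigr)^+F(S_n)\Bigr].
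\end{equation}

\textup{(iii)} Under \eqref{standing}, for $0<B\le\infty$,
\begin{equation}\label{count}
\int_0^\infty F(s)\int_\R f(x)\,\E_x[N_s^B]\,\dd x\,\dd s=\int_0^\infty Uf(-y)\,\E\bigl[F(\tau_y^+);X_{\tau_y^+}\le y+B\bigr]\dd y .
\end{equation}
\end{lemma}

\begin{proof}
(i) The first equality is a change of variables. Put $S=\oX_{\mathbf e_q}$. By the strong Markov property,
\[
\E[\e^{-\beta S};S>y]=\E\bigl[\e^{-q\tau_y^+-\beta X_{\tau_y^+}};\tau_y^+<\infty\bigr]\,\E[\e^{-\beta S}].
\]
Integrate over $y>0$. For $G(s,z)=\e^{-qs-\beta z}$, the left-hand side of \eqref{kendall} is then $-\partial_\beta\log\E[\e^{-\beta S}]$. By \eqref{spitzer} this equals the right-hand side. Uniqueness of Laplace transforms gives the general case.

(ii) Extend the first $n$ steps periodically and put $\xi_i=(\min_{i<j\le i+n}S_j-S_i)^+$. If $S_n\le0$, all $\xi_i$ vanish. If $S_n>0$, then $\xi_i=\min_{j\ge i+1}S_j-\min_{j\ge i}S_j$. In both cases $\xi_0+\dots+\xi_{n-1}=S_n^+$. The pairs $(\xi_i,S_n)$ all have the same law, and \eqref{cyclic} follows.

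(iii) Let $d_t=\inf\{s\ge t:X_s\ge0\}$. During a period of deficit of length $\ell$, the remaining time $d_t-t$ runs through $(0,\ell)$ at unit speed. Hence
\[
\int_0^\infty F(s)N_s^B\,\dd s=\int_0^\infty F(d_t-t)\,\ind_{\{X_t<0,\ X_{d_t}\le B\}}\,\dd t .
\]
Apply the Markov property at time $t$, integrate against $f(x)\,\dd x$, and take the deficit $y$ at time $t$ as the new variable. This gives \eqref{count}, because on each path the entrance time of $[y,\infty)$ equals $\tau_y^+$ for all but countably many $y$.
\end{proof}

\begin{lemma}\label{renewal}
Let $0<\eps<1$. For all sufficiently large $B$,
\begin{align}
\P(X_{\tau_y^+}>y+B)&\le\eps, && y\ge0,\label{over}\\
U((z,z+B))&\le(1+\eps)\,\frac B\mu\,\Psi(-z-B), && z\in\R,\label{Uup}\\
U((z,z+B))&\ge(1-\eps)\,\frac B\mu, && z\ge0 .\label{Ulow}
\end{align}
Moreover, for each $r_0<\infty$ the family $\{Z_r:0<r\le r_0\}$ is tight.
\end{lemma}

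\begin{proof}
By the compensation formula, the probability in \eqref{over} is at most
\[
\int_{(-\infty,y]}\Pi((y-z+B,\infty))\,U(\dd z)\le C\sum_{j\ge0}\Pi((j+B,\infty)).
\]
This tends to zero as $B\to\infty$, since $X_1$ is integrable.

Let $U^*=\sup_zU((z,z+B))$ and $c>0$. After entering $(z,z+B)$, the process passes above $z+B+c$ in mean time at most $\E[\tau^+_{B+c}]$. It then returns with probability at most $\Psi(c)$. Thus $U^*\le\E[\tau^+_{B+c}]+\Psi(c)U^*$. By the elementary renewal theorem, $\E[\tau_y^+]\sim y/\mu$. Choosing $c$ large and then $B$ large gives $U^*\le(1+\eps)B/\mu$. The interval is entered with probability at most $\Psi(-z-B)$, which proves \eqref{Uup}.

For $z\ge0$ and $0<A<B$ we have $U((z,z+B))\ge\P(X_{\tau_z^+}\le z+A)\,U((0,B-A))$. The strong law of large numbers and Fatou's lemma give $\liminf_{B\to\infty}U((0,B))/B\ge1/\mu$. So \eqref{Ulow} follows from \eqref{over}.

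Finally, $X\le Y+J$, where $Y$ is a L\'evy process with bounded jumps and $J$ is the sum of the jumps larger than one. For $r\le r_0$ we have $\E[Y_r^2]\le Cr$, and therefore
\[
\E[(X_r-2K)^+]\le\frac{\E[Y_r^2]}{4K}+\E[J_r;J_r>K]\le r\left(\frac CK+\int_{(1,\infty)}y\,\P(J_{r_0}+y>K)\,\Pi(\dd y)\right).
\]
The bracket vanishes as $K\to\infty$. Since $\P(Z_r>4K)\le2\,\E[(X_r-2K)^+]/(\mu r)$, tightness follows.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{P1}

\emph{The lower bound.} Fix $\eps>0$ and define
\[
\phi_\eps(x)=\frac1\eps\int_0^\eps\phi(x+v)\,\dd v,\qquad k_t(x)=\frac1t\,\E\bigl[X_t^+\phi_\eps(x+X_t)\bigr].
\]
The function $k_t(x)$ is continuous in $t>0$ and bounded by $\mu+m(t)$. We first show that
\begin{equation}\label{monotone}
t\mapsto k_t(x)\text{ is nonincreasing for each }x\ge0 .
\end{equation}
Let $\delta=2^{-i}$, $S_n=X_{n\delta}$ and $\phi^\delta(y)=\P(y+S_j\ge0\text{ for all }j\ge0)$. For $y\ge0$, identity \eqref{cyclic} and the Markov property give
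\[
\frac1n\,\E\bigl[S_n^+\phi^\delta(y+S_n)\bigr]=\E\Bigl[\Bigl(\min_{1\le j\le n}S_j\Bigr)^+;\ y+S_j\ge0\text{ for all }j\ge0\Bigr].
\]
Here the conditions with $j<n$ could be added because they hold whenever the minimum is positive. The right-hand side is nonincreasing in $n$. By right-continuity of the paths, $\phi^\delta\downarrow\phi$ as $i\to\infty$. Hence $t^{-1}\E[X_t^+\phi(y+X_t)]$ is nonincreasing along the dyadic rationals. Averaging over $y\in[x,x+\eps]$ and using continuity in $t$ proves \eqref{monotone}.

Next let $c\ge0$, $x<c$ and $\tau=\tau_c^+$. By \eqref{kendall},
\[
\int_r^{r+\delta}k_s(x)\,\dd s=\E_x\int_{(r,r+\delta]}\phi_\eps(X_s)\,\dd\oX_s ,\qquad\delta>0 .
\]
We have $X_\tau=\oX_\tau\ge0$. So on $\{\tau\le r\}$, the conditional mean of the last integral given the past at time $\tau$ is
\[
\int_{r-\tau}^{r+\delta-\tau}k_s(X_\tau)\,\dd s\ge\delta\,k_{r+\delta}(X_\tau),
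\]
by \eqref{kendall} and \eqref{monotone}. On $\{r<\tau\le r+\delta\}$, the jump of $\oX$ at time $\tau$ contributes at least $(X_\tau-c)\phi(X_\tau)$. Dividing by $\delta$ and letting $\delta\downarrow0$, we get
\begin{equation}\label{key}
k_r(x)\ge\E_x[k_r(X_\tau);\tau\le r]+\Delta_c(x),
\end{equation}
where
\[
\Delta_c(x)=\liminf_{\delta\downarrow0}\frac1\delta\,\E_x\bigl[(X_\tau-c)\phi(X_\tau);r<\tau\le r+\delta\bigr]\ge0 .
\]

Put $h(x)=k_r(x)/(\mu+m(r))=\E[\phi_\eps(x+Z_r)]$. Define $\sigma_0'=0$ and
\[
\sigma_n=\inf\{t\ge\sigma_{n-1}':X_t<0\},\qquad\sigma_n'=\inf\{t>\sigma_n:X_t>\eps\},\qquad n\ge1 .
\]
The function $h$ is a mixture of the functions $\phi(\cdot+v)$ with $v\ge0$. The strong Markov property at $\sigma_1$, followed by \eqref{key} with $c=\eps$, therefore gives for every $x\in\R$
\begin{align*}
h(x)&=\P_x(\sigma_1=\infty)+\E_x[h(X_{\sigma_1});\sigma_1<\infty]\\
&\ge\P_x(\sigma_1=\infty)+\E_x\bigl[h(X_{\sigma_1'});\sigma_1<\infty,\ \sigma_1'-\sigma_1\le r\bigr].
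\end{align*}
Only finitely many $\sigma_n$ are finite, because the paths are c\`adl\`ag and tend to infinity. Iterating the last inequality yields
\[
h(x)\ge\P_x(\sigma_n'-\sigma_n\le r\text{ whenever }\sigma_n<\infty).
\]
We have $X<2\eps$ on $[\sigma_n,\sigma_n')$. Hence this event occurs if $X$ never stays below $2\eps$ for longer than $r$, and so $h(x)\ge1-\Psi_r(x-2\eps)$. It follows that
\[
1-\Psi_r(x)\le h(x+2\eps)\le\E[\phi(x+3\eps+Z_r)].
\]
Letting $\eps\downarrow0$ proves that $\Psi_r\ge L_r$.

\medskip\noindent\emph{The case of equality.} If there are no positive jumps, then $\Psi_r=L_r$ by \cite{LCP}. Otherwise choose $z>0$ with $\Pi((2z,\infty))>0$. For $x<0$, the compensation formula and Fatou's lemma give
\[
\Delta_0(x)\ge z\,\phi(z)\,\Pi((2z,\infty))\,\P_x(\oX_r<0,\ X_r>-z).
\]
By duality, the integral of the last probability over $x<0$ equals $\E[(z+\uX_r)^+]$, which is positive because $\phi(z/2)>0$. Thus $\Delta_0>0$ on a set of positive Lebesgue measure. For $x$ in this set, let $\eps\downarrow0$ in \eqref{key} with $c=0$ and use the lower bound:
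\[
1-L_r(x)>\E_x\bigl[1-L_r(X_{\tau_0^+});\tau_0^+\le r\bigr]\ge\E_x\bigl[1-\Psi_r(X_{\tau_0^+});\tau_0^+\le r\bigr].
\]
For almost every $x<0$, the first period of deficit ends at $\tau_0^+$, $\P_x$-almost surely. The last expression then equals $1-\Psi_r(x)$. Hence $\Psi_r\ne L_r$.

\medskip\noindent\emph{The upper bound.} Take $\eps$ and $B$ as in Lemma \ref{renewal}. The strong Markov property at $\kappa_s$ and \eqref{over} give $\E_{x'}[N_s^B]\ge(1-\eps)\Psi_s(x')$ for all $x'$ and $s$. Apply \eqref{count} with $f=\ind_{(x-B,x)}$ and $F=\ind_{(r,r+\delta)}$. By \eqref{Uup}, on the event $\{X_{\tau_y^+}\le y+B\}$ we have
\[
Uf(-y)=U((-x-y,-x-y+B))\le(1+\eps)\frac B\mu\,\Psi(x-2B+X_{\tau_y^+}).
\]
Since $\Psi_s(x')$ is nonincreasing in both variables, \eqref{kendall} now yields
\[
(1-\eps)\,\delta\,\Psi_{r+\delta}(x)\le\frac{1+\eps}{\mu}\int_r^{r+\delta}\E\bigl[X_s^+\Psi(x-2B+X_s)\bigr]\frac{\dd s}s .
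\]
As $\delta\downarrow0$ we have $\Psi_{r+\delta}(x)\uparrow\Psi_r(x)$. As $s\downarrow r$, the upper limit of the last expectation is at most $\E[X_r^+\Psi(x-2B-1+X_r)]$. With $a=2B+1$ we have proved
\begin{equation}\label{shift}
\Psi_r(x)\le\frac{1+\eps}{1-\eps}\left(1+\frac{m(r)}\mu\right)L_r(x-a),\qquad x\in\R,\ r>0 .
\end{equation}
Note that $a$ depends on $\eps$ but not on $x$ or $r$.

By \eqref{super}, $L_r(x-a)\le L_r(x)/\Psi(a)$. This proves the upper bound in \eqref{bounds} for $r\ge1$. For $r\le1$, \eqref{super} gives
\[
L_r(x)\ge\Psi(x)\,\E[\Psi(Z_r)]\ge\Psi_r(x)\,\E[\Psi(Z_r)],
\]
and $\inf_{r\le1}\E[\Psi(Z_r)]>0$ by tightness. \qed

\section{Proof of Theorem \ref{T2}}\label{P2}

For part (i) we must remove the shift $a$ from \eqref{shift}. The function $\Psi$ itself need not be insensitive to shifts. The next lemma bounds the effect of one additional claim on $X_r$ by the $k$th root of the effect of $k$ additional claims.

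\begin{lemma}\label{claims}
Let $0<a<b$ and $\eta=\Pi([-b,-a])>0$. Let $J_1,J_2,\dots$ be independent of each other and of $X$, with law $\eta^{-1}\Pi|_{[-b,-a]}$. For $f\ge0$ with $0<\E[f(X_r)]<\infty$, put
\[
M_k=\frac{\E[f(X_r+J_1+\dots+J_k)]}{\E[f(X_r)]}.
\]
Then $M_1\le M_k^{1/k}+k/(\eta r)$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Let $N$ be the number of jumps of $X$ up to time $r$ with size in $[-b,-a]$. Let $\widetilde\E$ be the expectation under the probability with density $f(X_r)/\E[f(X_r)]$. Conditioning on the Poisson variable $N$ shows that
\[
(\eta r)^kM_k=\widetilde\E[N(N-1)\cdots(N-k+1)].
\]
The right-hand side is at least $\widetilde\E[((N-k)^+)^k]$. By Jensen's inequality this is at least $((\eta rM_1-k)^+)^k$.
\end{proof}

We also need two inequalities that hold for all processes satisfying \eqref{standing}. With $\eps$ and $B$ as in Lemma \ref{renewal},
\begin{equation}\label{atzero}
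\E[X_r^+\Psi(X_r)]\le\E[X_r^-]\le\frac{1+\eps}{1-\eps}\,\E[X_r^+\Psi(X_r-B)],\qquad r>0 .
\end{equation}
Indeed, \eqref{monotone} gives $k_r(0)\ge\lim_{t\to\infty}k_t(0)=\mu$. Letting the smoothing parameter tend to zero, we get $\E[X_r^+\phi(X_r)]\ge\mu r$, which is the first inequality. For the second, put $\Gamma(y)=U((-y,-y+B))$. Then
\[
\E[X_r\Gamma(X_r)]=\int_0^\infty\E[X_r;0<X_{r+t}<B]\,\dd t=\int_0^\infty\frac r{r+t}\,\E[X_{r+t};0<X_{r+t}<B]\,\dd t\ge0 .
\]
So $\E[X_r^-\Gamma(X_r)]\le\E[X_r^+\Gamma(X_r)]$, and it remains to apply \eqref{Ulow} on the left and \eqref{Uup} on the right.

\medskip\noindent\emph{Proof of} (i). Fix $a\ge1$. Since the losses are heavy-tailed, there is $b>a$ with $\Pi([-b,-a])>0$, and the numbers $p_k=\P(X_1<-kb)$ satisfy
\begin{equation}\label{pk}
\limsup_{k\to\infty}p_k^{1/k}=1 .
\end{equation}

First apply Lemma \ref{claims} to $f(z)=z^-$. For $r\ge1$, the monotonicity of $m$ gives
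\[
p_k\,\E[(X_r-kb)^-]\le\E[X_{r+1}^-]\le2\,\E[X_r^-].
\]
Hence $M_k\le2/p_k$, and $\limsup_{r\to\infty}M_1\le1$ by \eqref{pk}. On the other hand,
\[
(M_1-1)\,\E[X_r^-]\ge\E[(X_r-a)^-]-\E[X_r^-]\ge\P(X_r\le a-1).
\]
As $a$ is arbitrary, we conclude that
\begin{equation}\label{small}
\P(X_r\le K)=o(\E[X_r^-]),\qquad r\to\infty,\quad\text{for every }K .
\end{equation}

Next apply the lemma to $f(z)=z^+\Psi(x+z)$. By \eqref{super}, $M_k\le1/\Psi(kb)\le1/p_k$ for all $x$ and $r$. Therefore $\limsup_{r\to\infty}\sup_xM_1\le1$. This implies, uniformly in $x$,
\begin{equation}\label{oneclaim}
\E[(X_r-b)^+\Psi(x-a+X_r)]\le(1+o(1))\,\E[X_r^+\Psi(x+X_r)].
\end{equation}
For $K>b$, splitting according to whether $X_r>K$ gives
\[
\E[X_r^+\Psi(x-a+X_r)]\le\frac K{K-b}\,\E[(X_r-b)^+\Psi(x-a+X_r)]+\frac{K\,\Psi(x)}{\Psi(a)}\,\P(X_r\le K).
\]
By \eqref{super} and \eqref{atzero}, there is $c>0$ such that $\E[X_r^+\Psi(x+X_r)]\ge c\,\Psi(x)\,\E[X_r^-]$ for all $x$ and $r$. So by \eqref{small} the last term is negligible, uniformly in $x$. Using \eqref{oneclaim} and then letting $K\to\infty$, we obtain
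\begin{equation}\label{flat}
\lim_{r\to\infty}\ \sup_{x\in\R}\ \frac{L_r(x-a)}{L_r(x)}=1\qquad\text{for every }a\ge1 .
\end{equation}
Now \eqref{uniform} follows from \eqref{shift}, \eqref{flat} and the lower bound in Theorem \ref{T1}. For fixed $x$, \eqref{flat} and \eqref{atzero} give $L_r(x)\sim L_r(0)\sim\E[X_r^-]/\E[X_r^+]$.

\medskip\noindent\emph{Proof of} (ii). Choose $\theta>0$ with $\psi(-\theta)<0$, so that $\widehat U:=\int\e^{-\theta z}U(\dd z)<\infty$. Apply \eqref{count} with $f(x)=\e^{\theta x}$ and $B=\infty$. Since $y\le X_{\tau_y^+}$, identity \eqref{kendall} gives
\[
\int_\R\e^{\theta x}\,\E_x[N_r]\,\dd x\ge\frac{\widehat U}{r}\,\E[X_r^+\e^{-\theta X_r}]\ge\mu\,\widehat U\,\E[\e^{-\theta Z_r}].
\]
This holds at first for almost every $r$, and then for all $r$, because the left-hand side is nonincreasing and the other terms are continuous. Also
\[
\int_\R\e^{\theta x}L_r(x)\,\dd x=\theta^{-1}\,\E[\e^{-\theta\uX_\infty}]\,\E[\e^{-\theta Z_r}].
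\]
The Wiener--Hopf factorization with $q\downarrow0$ and Wald's identity give
\[
\frac{\widehat U}{\E[\e^{-\theta\uX_\infty}]}=\int_0^\infty\E[\e^{-\theta\oX_t}]\,\dd t=\theta\int_0^\infty\e^{-\theta y}\,\E[\tau_y^+]\,\dd y=\frac\theta\mu\int_0^\infty\e^{-\theta y}\,\E[X_{\tau_y^+}]\,\dd y .
\]
Combining these three displays with \eqref{firstmoment}, we find
\[
\liminf_{r\to\infty}\ \sup_{x\in\R}\frac{\Psi_r(x)}{L_r(x)}\ge1+\theta^2\int_0^\infty\e^{-\theta y}\,\E[X_{\tau_y^+}-y]\,\dd y .
\]
If $X$ has positive jumps, then $\oX$ has jumps, and the last integral is strictly positive. \qed

\medskip
We note one consequence. Suppose that $\Psi(x+1)\sim\Psi(x)$ as $x\to\infty$, which forces the losses to be heavy-tailed. Then $L_r\le\Psi_r\le\Psi$ and the tightness in Lemma \ref{renewal} show that $\Psi_r(x)\sim L_r(x)\sim\Psi(x)$ as $x\to\infty$, uniformly in $r\le r_0$. Together with \eqref{uniform}, this gives
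\begin{equation}\label{joint}
\Psi_r(x)\sim L_r(x)\qquad\text{as }\max(x,r)\to\infty .
\end{equation}

\section{Proof of Theorem \ref{T3}}\label{P3}

We first express $\E_x[N_r]$ through the deficit at classical ruin. Define a measure on $(0,\infty)\times[0,\infty)$ by
\[
\rho(\dd t,\dd y)=\int_0^\infty\P_z(\tau_0^-\in\dd t,\ -X_{\tau_0^-}\in\dd y)\,\dd z .
\]
By \eqref{kendall} applied to $-X$, its first marginal is $m(t)\,\dd t$. Put $\rho_q(\dd y)=\int_0^\infty\e^{-qt}\rho(\dd t,\dd y)$. Let $S$ and $I$ be independent copies of $\oX_{\mathbf e_q}$ and $-\uX_{\mathbf e_q}$. The strong Markov property at $\tau_{-z}^-$, integrated over $z>0$, gives
\begin{equation}\label{rhoq}
\bigl(\rho_q*\P(I\in\cdot)\bigr)(\dd y)=\P(I>y)\,\dd y,\qquad y\ge0 .
\end{equation}

\begin{lemma}\label{mean}
For every continuous $f\ge0$ with compact support in $(0,\infty)$,
\[
\left(\int f(x)\,\E_x[N_t]\,\dd x\right)\dd t=\int_{y\ge0}Uf(y)\,\rho(\dd t,\dd y).
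\]
\end{lemma}

\begin{proof}
We compare Laplace transforms in $t$; both are finite because $Uf$ is bounded. Let $F(y)=\int_{-\infty}^yf$. By \eqref{count}, the transform of the left-hand side is
\[
\int_0^\infty Uf(-y)\,\P(S>y)\,\dd y=\int\E[F(-z)-F(-z-S)]\,U(\dd z).
\]
The transform of the right-hand side is $\int G(-z)\,U(\dd z)$, where $G(w)=\int f(w+y)\rho_q(\dd y)$. By \eqref{rhoq}, $\E[G(w+I)]=\E[F(w+I)]-F(w)$. If $\nu$ is the law of $S-I$, the resolvent equation reads $U=q^{-1}\nu+U*\nu$. Since $F(-S)=0$, we obtain
\[
\int G(-z)\,U(\dd z)=q^{-1}\E[F(I-S)]+\int\E[F(-z+I-S)-F(-z-S)]\,U(\dd z).
\]
Put $v(t)=\E[F(-X_t)]$, which is bounded and tends to zero. The difference of the two transforms is
\[
q^{-1}\E[v(\mathbf e_q)]+\int_0^\infty\bigl(\E[v(t+\mathbf e_q)]-v(t)\bigr)\dd t=q^{-1}\E[v(\mathbf e_q)]-\E\int_0^{\mathbf e_q}v(t)\,\dd t=0 .\qedhere
\]
\end{proof}

Let $\Q$ be the law with density $\e^{-\gamma X_t+\lambda t}$ with respect to $\P$ up to time $t$. Under $\Q$ the process $X$ is a non-lattice L\'evy process whose Laplace exponent is nonnegative everywhere. Put
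\[
u(t)=\tfrac12\,\E^\Q[\e^{-|X_t|}].
\]
This function is continuous and positive, and $u(t)\ge2u(s)u(t-s)$ for $s\le t$.

Parts (i) and (ii) of the next lemma are a continuous-time form of Stone's ratio limit theorem \cite{Stone}; we prove them by Csisz\'ar's entropy method \cite{Csiszar}. Part (iii) is a bound of subexponential type. Such bounds were used for passage times in \cite{EH,DS}, where they are assumed or checked for particular classes of tails. Here the bound comes from the spreading of a bridge, in the spirit of the work on return times in \cite{Kesten}.

\begin{lemma}\label{ratio}
\textup{(i)} For each $s\in\R$, $u(t+s)\sim u(t)$ as $t\to\infty$.

\textup{(ii)} If $f$ is continuous and $|f(y)|\le C\e^{-\eps|y|}$ for some $\eps>0$, then $\E^\Q[f(X_t)]/u(t)\to\int f$.

\textup{(iii)} For $t\ge K\ge1$, we have $\int_K^ts^{-1}u(s)u(t-s)\,\dd s\le CK^{-1/2}u(t)$.
\end{lemma}

\begin{proof}
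Fix $\eps>0$ and put $v_t(x)=\E^\Q[\e^{-\eps|x+X_t|}]$. Then $\log v_t$ is $\eps$-Lipschitz. Cram\'er's theorem holds on $\R$ without moment assumptions (\cite{DZ}, Theorem 2.2.3), and the rate function under $\Q$ vanishes at zero. So $\log\Q(|X_n|<\delta n)=o(n)$ for all $\delta>0$. Consequently $\log v_t(x)=o(t)$.

Fix $x$ and $s>0$. Let $Y_1,\dots,Y_n$ be the increments of $X$ over the first $n=\lfloor t/s\rfloor$ intervals of length $s$, and let $D=\e^{-\eps|x+X_t|}/v_t(x)$. Under $D\cdot\Q$, each $Y_i$ has density $p_t(y)=v_{t-s}(x+y)/v_t(x)$ with respect to its law under $\Q$. By Jensen's inequality, $\E^\Q[D\log(D^{-1}\prod_ip_t(Y_i))]\le0$. Hence
\[
n\,\E^\Q[p_t(X_s)\log p_t(X_s)]\le\E^\Q[D\log D]\le-\log v_t(x)=o(t).
\]
Thus $p_t(X_s)\to1$ in probability. By the Lipschitz bound, $p_t(y)\to1$ for every $y$ in the support of $X_s$.

The set of $z$ such that $v_t(x+z)\sim v_t(x)$ for all $x$ is a closed subgroup of $\R$. We have just seen that it contains the differences of points in the support of $X_1$. By the non-lattice assumption it is $\R$. Hence $v_{t-s}(x)\sim v_t(0)$ for all $x$ and $s$, which gives (i).

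A twice continuously differentiable $f$ with compact support is the convolution of $\e^{-\eps|\cdot|}$ with $(\eps^2f-f'')/(2\eps)$. By dominated convergence, $\E^\Q[f(X_t)]/v_t(0)\to\frac\eps2\int f$. Taking $\eps=1$ shows that $\Q(X_t\in\dd y)/u(t)$ converges vaguely to Lebesgue measure. Comparing with a general $\eps$ gives $v_t(0)/u(t)\to2/\eps$. So the finite measures $\e^{-\eps|y|}\Q(X_t\in\dd y)/u(t)$ converge weakly to $\e^{-\eps|y|}\dd y$, which is (ii).

For (iii), let $0<s<t$ and $s_*=\min(s,t-s)$. By (ii), $u(s)\le C\,\E^\Q[\e^{-2|X_s|}]$. Therefore
\[
u(s)u(t-s)\le C\,\E^\Q\bigl[\e^{-2|X_s|-|X_t-X_s|}\bigr]\le C\,\E^\Q\bigl[\e^{-|X_s|}\e^{-|X_t|}\bigr].
\]
We claim that the right-hand side is at most $Cs_*^{-1/2}u(t)$. If $X$ has no jumps, this holds because, given $X_t$, the variable $X_s$ is normal with variance at least a constant times $s_*$.

Otherwise choose $\delta>0$ such that jumps of absolute size larger than $\delta$ have rate $\eta>0$ under $\Q$. Condition on their number $N$ in $[0,t]$, on their sizes listed in random order, and on the rest of the process. This determines $X_t$, while each of the $N$ jumps occurs before time $s$ independently with probability $s/t$. We use the Kolmogorov--Rogozin inequality (\cite{Petrov}, Chapter 2): if independent summands put mass at most $1-q_i$ on each closed interval of length $\delta$, then their sum puts mass at most $C(\sum_iq_i)^{-1/2}$ on each such interval. Here $q_i=s_*/t$. So on $\{N\ge\eta t/2\}$ the conditional mean of $\e^{-|X_s|}$ is at most $Cs_*^{-1/2}$. The remaining event has probability at most $\e^{-\eta t/8}\le Ct^{-1/2}u(t)$, because $\log u(t)=o(t)$. This proves the claim.

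Finally, $\int_K^ts^{-1}s_*^{-1/2}\,\dd s\le5K^{-1/2}$, and (iii) follows.
\end{proof}

We can now prove the theorem. Fix $\beta>0$ and put $A(t)=\e^{\lambda t}\,\E[1-\e^{-\beta X_t^-}]$. Changing the measure and using Lemma \ref{ratio}(ii), we get
\begin{equation}\label{Am}
A(t)\sim\frac{\beta}{\gamma(\gamma+\beta)}\,u(t),\qquad t\,\e^{\lambda t}m(t)\sim\frac{u(t)}{\gamma^2}.
\end{equation}
In particular $A\le Cu$, and $m(t+s)/m(t)\to\e^{-\lambda s}$. Consider the measure
\[
\Lambda(\dd t)=\delta_0(\dd t)+\beta\,\e^{\lambda t}\int_{y\ge0}\e^{-\beta y}\rho(\dd t,\dd y).
\]
By \eqref{rhoq} and by \eqref{spitzer} for $-X$,
\[
\int\e^{-(q+\lambda)t}\Lambda(\dd t)=\frac1{\E[\e^{-\beta I}]}=\exp\left(\int_0^\infty\e^{-(q+\lambda)t}A(t)\,\frac{\dd t}t\right),\qquad q>0 .
\]
So $\Lambda$ is the convolution exponential of $A(t)\,\dd t/t$, and its total mass is $|\Lambda|=\exp(\int_0^\infty A(t)\,\dd t/t)$. Differentiating in $q$ shows that $\Lambda$ has a density $\ell$ on $(0,\infty)$, given by
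\begin{equation}\label{conv}
t\,\ell(t)=\int_{[0,t]}A(t-s)\,\Lambda(\dd s).
\end{equation}

Let $M(T)=\sup_{K\le t\le T}t\,\ell(t)/u(t)$, which is finite. Split the integral in \eqref{conv} at $s=K$. For $s\le K$ we have $u(t-s)\le u(t)/(2u(s))$, and for $s>K$ we use Lemma \ref{ratio}(iii). This gives
\[
M(T)\le C_K+CK^{-1/2}M(T),
\]
with $C$ independent of $K$. Taking $K$ large shows that $t\,\ell(t)\le Cu(t)$ for all large $t$. Hence, for every large $K$, the range $s>K$ contributes at most $CK^{-1/2}u(t)$ to \eqref{conv}. On $[0,K]$ we have $A(t-s)/A(t)\to1$ boundedly. It follows that $|\Lambda|<\infty$ and $t\,\ell(t)\sim|\Lambda|A(t)$. By \eqref{Am},
\[
\frac{\e^{-\lambda t}\ell(t)}{\beta\,m(t)}\longrightarrow\frac{\gamma}{\gamma+\beta}\,|\Lambda| .
\]
The limit is the right-hand side of \eqref{R}, and it tends to one as $\beta\downarrow0$ by dominated convergence. The continuity theorem for Laplace transforms shows that $R$ exists and that, for each $\delta>0$,
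\begin{equation}\label{weak}
\frac{\rho((r,r+\delta]\times\dd y)}{\int_r^{r+\delta}m(t)\,\dd t}\longrightarrow\P(R\in\dd y)\quad\text{weakly as }r\to\infty .
\end{equation}

Let $f$ be as in Lemma \ref{mean}, so that $Uf$ is bounded and continuous, and put $n(t)=\int f(x)\E_x[N_t]\,\dd x$. By that lemma and \eqref{weak},
\[
\int_r^{r+\delta}n(t)\,\dd t\Big/\int_r^{r+\delta}m(t)\,\dd t\longrightarrow\E[Uf(R)].
\]
Both $n$ and $m$ are nonincreasing and $m(r+\delta)/m(r)\to\e^{-\lambda\delta}$. Letting $\delta\downarrow0$, we get $n(r)/m(r)\to\E[Uf(R)]$. By \eqref{firstmoment}, the measures $\mu\,m(r)^{-1}\Psi_r(x)\,\dd x$ therefore converge vaguely on $(0,\infty)$ to $\mu\int_0^\infty\P(R-X_t\in\dd x)\,\dd t$.

Their densities are nonincreasing. So the limit has a finite nonincreasing density $H$, and the densities converge at the continuity points of $H$. The limit measure has support unbounded above, so $H>0$. Since $m(r)/\mu\sim\E[X_r^-]/\E[X_r^+]$, the theorem follows. \qed

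\section{Proof of Corollary \ref{C4}}\label{P4}

By Jensen's inequality, $\E[X_{t+s}^-]\ge\E[(X_t+\mu s)^-]\ge\E[X_t^-]-\mu s\,\P(X_t<0)$. With \eqref{small} and the monotonicity of $m$, this gives $m(t+s)\sim m(t)$. For $y,b\ge0$ put
\[
D_t^b(y)=\P_y(\uX_t\ge0,\ \uX_\infty<-b)=\E_y[\Psi(b+X_t);\uX_t\ge0],\qquad D_t=D_t^0 .
\]
Since $D_{t+1}(x)\le\P_x(t<\tau_0^-<\infty)\le D_t(x)$, it suffices to show that $D_t(x)/m(t)\to\phi(x)/\mu$.

Let $w_s(y)=\P(\oX_s>y)$. Duality and the Markov property at time $t$ give, for Borel $F\ge0$,
\[
\int_0^\infty w_s(y)\,\E_y[F(X_t);\uX_t\ge0]\,\dd y=\E\int_{\oX_t}^{\oX_{t+s}}F(z)\,\dd z .
\]
For $F=1$, the right-hand side equals $\mu s+\int_t^{t+s}m(v)\,\dd v$ by \eqref{kendall}. Letting $t\to\infty$ and then subtracting, we obtain
\begin{equation}\label{mass}
\int_0^\infty w_s(y)\phi(y)\,\dd y=\mu s,\qquad\int_0^\infty w_s(y)D_t(y)\,\dd y=\int_t^{t+s}m(v)\,\dd v .
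\end{equation}
For $F=\Psi(b+\cdot)$, the inequality $z\le X_{\tau_z^+}$, \eqref{kendall} and Theorem \ref{T2} give
\[
\int_0^\infty w_s(y)D_t^b(y)\,\dd y\ge\int_t^{t+s}\E[X_v^+\Psi(b+X_v)]\,\frac{\dd v}v\sim s\,m(t).
\]
By the law of large numbers, $w_s(K)\ge1/2$ when $s=C(1+K)$ with $C$ large. Hence, for all $K,b,s>0$,
\begin{equation}\label{three}
\int_0^KD_t\le C(1+K)m(t),\qquad\int_0^K(D_t-D_t^b)=o(m(t)),\qquad\int_0^K(D_t-D_{t+s})=o(m(t)).
\end{equation}

Choose $b$ such that $c:=\P(-b\le\uX_\infty<-2)>0$. The difference $D_t(x)-D_t^1(x)$ is at most the probability, starting from $x$, that $\uX_t\ge0$, $\tau_0^-<\infty$ and $X_{\tau_0^-}\ge-1$. On this event the same path started from $y\in[x+1,x+2]$ is in $[0,2]$ at that ruin time. The strong Markov property gives
\[
D_t(y)-D_t^b(y)\ge c\,(D_t(x)-D_t^1(x)),\qquad y\in[x+1,x+2].
\]
By \eqref{three}, $D_t-D_t^1=o(m(t))$ locally uniformly. Also $D_t^1(x)\le D_t(x')$ for $x\le x'\le x+1$. Thus on compact sets $D_t/m(t)$ is bounded and within $o(1)$ of a nondecreasing function.

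By Helly's theorem, every sequence of times tending to infinity has a subsequence along which $D_t/m(t)$ converges to a nondecreasing function $h$ at its continuity points. The first bound in \eqref{three} shows that $h$ is bounded.

Integrate the identity $D_{t+s}(x)=\E_x[D_t(X_s);\uX_s\ge0]$ over an interval in $[0,K]$ and divide by $m(t)$. After Fubini's theorem, the random variable under the expectation is dominated by $C(1+K+X_s^+)$. Passing to the limit with the help of \eqref{three}, we get $h(x)=\E_x[h(X_s);\uX_s\ge0]$ for almost every $x$. Letting $s\to\infty$ through the integers gives $h=h(\infty)\phi$ almost everywhere.

Finally, $\int w_1D_t=\E\int_0^{\oX_1}D_t$. Dominated convergence in \eqref{mass} gives $h(\infty)\mu=1$. So every subsequential limit equals $\phi/\mu$ at the continuity points of $\phi$. \qed

\section{Examples}\label{ex}

We add positive jumps to each of the three models considered in \cite{LCP}.

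\subsection{Stable process with drift}

Let $X_t=ct+Y_t$, where $c>0$ and $Y$ is a centred stable process of index $\alpha\in(1,2)$. Assume that $\Pi((-\infty,-y))=c_-y^{-\alpha}$ with $c_->0$; the intensity of positive jumps is arbitrary. It is classical that $\Psi(x)\sim c_-x^{1-\alpha}/(c(\alpha-1))$ as $x\to\infty$; see \cite{Port}. Since $\alpha-1<1$, for $x\ge0$, $z>0$ and $r\ge1$ we have
\[
\frac{z\,\Psi(x+z)}{r\,\Psi(x+cr)}\le C\,\frac zr\,\max\Bigl(1,\frac{cr}z\Bigr)^{\alpha-1}\le C\Bigl(1+\frac zr\Bigr).
\]
As $X_r/r\to c$ in $L^1$, it follows that $L_r(x)\sim\Psi(x+cr)$ as $r\to\infty$, uniformly in $x\ge0$. For bounded $r$ and $x\to\infty$ the same relation holds by tightness of $Z_r$. So \eqref{joint} yields
\[
\P_x(\kappa_r<\infty)\sim\frac{c_-}{c(\alpha-1)}\,(x+cr)^{1-\alpha},\qquad x\ge0,\quad x+r\to\infty .
\]

\subsection{Exponential claims and arbitrary gains}

Let $X$ be a subordinator with finite mean minus an independent compound Poisson process of rate $\eta$, whose claims are exponential with parameter $\alpha$. Assume $\mu>0$, and let $\zeta\in(0,\alpha)$ solve $\psi(-\zeta)=0$.

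The deficit at ruin is exponential with parameter $\alpha$ and independent of the ruin time. By \eqref{weak}, $R$ has the same law. Optional stopping gives $\Psi(x)=(1-\zeta/\alpha)\e^{-\zeta x}$ for $x\ge0$. By the strong Markov property at $\tau_0^-$, the function $\Psi_r(x)$, and hence $H(x)$, is also a multiple of $\e^{-\zeta x}$.

For $0<\theta<\zeta$, the integral of $\e^{\theta x}$ over $\R$ against the measure in Theorem \ref{T3} is $\mu\,\E[\e^{\theta R}]/|\psi(-\theta)|$. The part coming from $x\le0$ stays bounded as $\theta\uparrow\zeta$. Comparing the poles at $\zeta$ identifies the multiple:
\[
\P_x(\kappa_r<\infty)\sim\frac{\mu\alpha}{(\alpha-\zeta)\,|\psi'(-\zeta)|}\;\e^{-\zeta x}\,\frac{\E[X_r^-]}{\E[X_r^+]},\qquad r\to\infty,\quad x>0 .
\]
If the subordinator is the drift $ct$, then $\zeta=\alpha-\eta/c$ and the first factor equals one. This agrees with the exact expression in \cite{LCP}, Section 4.2.

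\subsection{Processes without negative jumps}

Let $X$ be non-lattice and have no negative jumps, and let $\zeta>0$ solve $\psi(-\zeta)=0$. The deficit at ruin is now zero, so $R=0$ and $\Psi(x)=\e^{-\zeta x}$ for $x\ge0$. The argument of the previous example gives
\[
\P_x(\kappa_r<\infty)\sim\frac{\mu}{|\psi'(-\zeta)|}\;\e^{-\zeta x}\,\frac{\E[X_r^-]}{\E[X_r^+]},\qquad r\to\infty,\quad x>0 .
\]
For Brownian motion with drift the first factor is again one, in agreement with \cite{LCP}, Section 4.1.

\end{document}
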